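\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,indentfirst}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\cf{\mathcal{F}}
\def\sd{\mathscr{D}}
\def\MO{\mathrm{MO}}
\def\ls{\lesssim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Embeddings and John--Nirenberg Inequalities
for John--Nirenberg-$Q$ Spaces via Congruent Cubes
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 46E30, 46E35.\endgraf
{\it Key words and phrases}. John--Nirenberg inequality, congruent cube,
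$Q$ space, Lorentz space, grand Lebesgue space, Sobolev space, dyadic cube.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Tao, Yang, and Yuan introduced the spaces $JNQ^\alpha_{p,q}(\rn)$,
decided when they are non-trivial, and showed that they contain certain
Sobolev spaces. For finite $p$ and $q$, this article determines all
inclusions between two such spaces, endpoints included, and all
Sobolev spaces of order in $(0,1]$ that they contain. It also gives
their optimal John--Nirenberg inequality. With
$\sigma=n(\frac1q-\frac1p)$, the rearrangement-invariant hull on a cube
of a non-trivial $JNQ^\alpha_{p,q}(\rn)$ is $L^q$ if $\alpha<0$, the
Lorentz space $L^{(p+q)/2,\,p+q}$ if $\alpha=0$, the grand Lebesgue
space $L^{p)}$ if $0<\alpha<\sigma$, and $L^{p,q}$ if $\alpha=\sigma$.
In particular, the congruent John--Nirenberg space gains no
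integrability. Finally, the dyadic space differs from
$JNQ^\alpha_{p,q}(\rn)$ only by functions constant on octants exactly
when $\alpha<1/q$. The main tool is a family of functions that place
disjoint peaks on many different scales.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All functions in this article are Lebesgue measurable and finite almost
everywhere. Cubes are bounded and have edges parallel to the axes, and
$\ell(Q)$ is the edge length of $Q$. For $\ell\in(0,\infty)$, the class
$\Pi_\ell$ consists of all families of non-overlapping cubes of edge
length $\ell$, and $\Pi:=\bigcup_{\ell>0}\Pi_\ell$. For
$q\in[1,\infty)$ and $\alpha\in\rr$, put $f_Q:=\fint_Qf:=|Q|^{-1}\int_Qf$,
$$
\MO_{f,q}(Q):=\left[\fint_Q|f-f_Q|^q\right]^{\frac1q},\qquad
\Phi_{f,q,\alpha}(Q):=\left[|Q|^{\frac{q\alpha}n-1}\int_Q\int_Q
\frac{|f(x)-f(y)|^q}{|x-y|^{n+q\alpha}}\,dy\,dx\right]^{\frac1q}.
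$$
Oscillations are taken to be infinite if $f$ is not integrable on $Q$.

John and Nirenberg \cite{jn61} considered the functions for which
$\sum_Q|Q|[\MO_{f,1}(Q)]^p$ is bounded over all families of
non-overlapping cubes, and proved for $p>1$ that they lie locally in
weak $L^p$; see also \cite{dhky18}. Allowing only families in $\Pi$
leads to the first space below, due to Jia et al.\ \cite{jtyyz22}. The
second is due to Tao, Yang, and Yuan \cite{tyy23} and is modelled on the
$Q$ spaces of Ess\'en et al.\ \cite{ejpx00}.

\begin{definition}
Let $p,q\in[1,\infty)$ and $\alpha\in\rr$. The \emph{congruent
John--Nirenberg space} $JN^{\rm con}_{p,q}(\rn)$ and the \emph{$JNQ$
space} $JNQ^\alpha_{p,q}(\rn)$ consist of the functions $f$ for which,
respectively,
$$
\|f\|_{JN^{\rm con}_{p,q}}:=\sup_{\cf\in\Pi}
\Bigg\{\sum_{Q\in\cf}|Q|[\MO_{f,q}(Q)]^p\Bigg\}^{\frac1p}
\quad\text{and}\quad
\|f\|_{p,q,\alpha}:=\sup_{\cf\in\Pi}
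\Bigg\{\sum_{Q\in\cf}|Q|[\Phi_{f,q,\alpha}(Q)]^p\Bigg\}^{\frac1p}
$$
are finite. Both quantities are norms modulo constants.
\end{definition}

By the classification theorem \cite[Theorem 2.17]{tyy23}, the $JNQ$
space contains only constants unless its indices are admissible in the
following sense.

\begin{definition}
Let $1\le q\le p<\infty$ and $\sigma:=n(\frac1q-\frac1p)$. The triple
$(p,q,\alpha)$ is \emph{subcritical} if $q<p$ and
$\alpha<\min\{1,\sigma\}$, and \emph{critical} if
$\alpha=\sigma\in(0,1)$. It is \emph{admissible} if it is subcritical,
or critical, or satisfies $q=p$ and $\alpha<0$.
\end{definition}

For admissible triples, the same theorem states that
\begin{equation}\label{old}
JNQ^\alpha_{p,q}(\rn)
\begin{cases}
=JN^{\rm con}_{p,q}(\rn),&\alpha<0,\\
\supset W^{\sigma,q}(\rn),&0\le\alpha\le\sigma<1,\\
\supset\dot W^{1,(\frac1p+\frac1n)^{-1}}(\rn),&0\le\alpha<1\le\sigma.
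\end{cases}
\end{equation}
Here the Sobolev spaces are the homogeneous ones, given by
$\|f\|_{\dot W^{1,\gamma}}:=\|\nabla f\|_{L^\gamma(\rn)}$ and
$\|f\|_{W^{s,r}}^r:=\int_{\rn}\int_{\rn}|f(x)-f(y)|^r|x-y|^{-n-sr}\,dy\,dx$.
Whether the inclusions in \eqref{old} are proper is asked in
\cite[Remark 2.18]{tyy23}. Nor does \eqref{old} tell how the spaces
depend on $q$ or on $\alpha\ge0$, or how integrable their elements are.

The closest later work that we know of concerns the first line of
\eqref{old}. As part of a theorem on John--Nirenberg--Campanato spaces,
Bai et al.\ \cite[Theorem 1.10]{bpyyz26} proved that
$JN^{\rm con}_{p,q}\ne JN^{\rm con}_{p,1}$ for $1<q\le p$. They also
pointed out that no inequality of John--Nirenberg type is known for the
congruent spaces.

In this article we replace \eqref{old} by a necessary and sufficient
condition for one $JNQ$ space to be contained in another, and we find
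the best possible John--Nirenberg inequality for every admissible
triple.

Section \ref{s2} supplies the tools. We estimate dyadic averages by a
finite version of the Fefferman--Stein inequality
(Lemma \ref{lem-av}). We then construct functions whose distribution can
be prescribed from below and whose norms are governed by an explicit
series (Proposition \ref{prop-peaks}).

In Section \ref{s3} we identify the rearrangement-invariant hull of
each $JNQ$ space on a cube (Theorem \ref{thm-JN}). As a consequence, with
$Q_0:=[0,1)^n$ and for all large $t$,
\begin{equation}\label{tails}
\sup_{\|f\|_{p,q,\alpha}\le1}
\left|\{x\in Q_0:\ |f(x)-f_{Q_0}|>t\}\right|\sim
\begin{cases}
t^{-q},&\alpha<0,\\
t^{-\frac{p+q}2},&\alpha=0,\\
t^{-p}\log t,&0<\alpha<\sigma,\\
t^{-p},&\alpha=\sigma.
\end{cases}
\end{equation}
Thus the weak $L^p$ estimate of John and Nirenberg fails for every
subcritical triple, by an amount that \eqref{tails} gives exactly.

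Section \ref{s4} contains the classification of all inclusions
(Theorem \ref{thm-clas}). It implies that the first line of \eqref{old}
accounts for all coincidences between non-trivial $JNQ$ spaces
(Corollary \ref{cor-distinct}), which includes the result of
\cite{bpyyz26} quoted above. It also yields the sharp Sobolev embeddings
and answers the question in \cite[Remark 2.18]{tyy23}
(Theorem \ref{thm-Sob}).

Section \ref{s5} treats the dyadic $JNQ$ space. By
\cite[Theorem 3.8]{tyy23}, its intersection with
$JN^{\rm con}_{p,q}(\rn)$ is $JNQ^\alpha_{p,q}(\rn)$ when $\alpha<1/q$.
We show that this intersection only removes functions that are constant
on octants, and that the range of $\alpha$ is sharp
(Theorem \ref{thm-dy}).

We close with notation. We write $\nn:=\{1,2,\ldots\}$ and
$\zz_+:=\nn\cup\{0\}$. The relation $A\ls B$ means $A\le CB$ with $C$
depending only on $n$ and the indices of the spaces involved, and
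$A\sim B$ means $A\ls B\ls A$. The family $\sd_j(Q)$ consists of the
$2^{jn}$ half-open cubes obtained by bisecting $Q$ $j$ times, and
$\sd_k(\rn)$ of the standard dyadic cubes of edge length $2^{-k}$.
Function spaces on a cube $Q$ always refer to the measure $dx/|Q|$.
Results of \cite{tyy23} are numbered as in its arXiv version.

\section{Mean Oscillations and Test Functions}\label{s2}

Subsection \ref{s21} contains the estimates behind our positive results,
and Subsection \ref{s22} the examples that show their sharpness.

\subsection{Estimates for Dyadic Averages}\label{s21}

Given $\cf\in\Pi$ and $j\in\zz_+$, let $E_jf$ be the function on
$\bigcup\cf$ which equals $f_I$ on each $I\in\sd_j(Q)$, $Q\in\cf$. A
single cube is regarded as a family with one element. Put
$$
\Psi_{f,q,\alpha}(Q):=\Bigg[\sum_{j=0}^\infty2^{jq\alpha}
\fint_Q|f-E_jf|^q\Bigg]^{\frac1q}\ge\MO_{f,q}(Q).
$$
The next lemma is \cite[Theorems 2.7(iii) and 3.1]{tyy23}.

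\begin{lemma}\label{lem-known}
Let $1\le q\le p<\infty$ and $\alpha\in\rr$. Then
$$\|f\|_{p,q,\alpha}\sim\sup_{\cf\in\Pi}
\Bigg\{\sum_{Q\in\cf}|Q|[\Psi_{f,q,\alpha}(Q)]^p\Bigg\}^{\frac1p}.$$
If $\alpha<0$, then also
$\|f\|_{p,q,\alpha}\sim\|f\|_{JN^{\rm con}_{p,q}}$.
\end{lemma}

In particular, a Cauchy sequence in a $JNQ$ space, normalized by
$f_{Q_0}=0$, converges in $L^1_{\rm loc}$. By Fatou's lemma, the space is
complete modulo constants. The Sobolev spaces have the same two
properties, so the closed graph theorem makes \emph{every inclusion
between these spaces continuous}. A change of variables gives
\begin{equation}\label{scale}
\|f(r\cdot+x_0)\|_{p,q,\alpha}=r^{-n/p}\|f\|_{p,q,\alpha},
\qquad r>0,\ x_0\in\rn.
\end{equation}

The admissible triples that are not subcritical give classical spaces.
This is elementary; for the case $q=p$, compare \cite{zcty23}.

\begin{lemma}\label{lem-end}
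If $(p,q,\sigma)$ is critical, then
$\|f\|_{p,q,\sigma}=\|f\|_{W^{\sigma,q}}$. For $p\in[1,\infty)$,
$$\|f\|_{JN^{\rm con}_{p,p}}\sim\sup_Q|Q|^{\frac1p}\MO_{f,p}(Q)
\sim\inf_{c\in\mathbb C}\|f-c\|_{L^p(\rn)}.$$
\end{lemma}

\begin{proof}
The number $|Q|^{q/p}[\Phi_{f,q,\sigma}(Q)]^q$ is the part over
$Q\times Q$ of the integral defining $\|f\|^q_{W^{\sigma,q}}$. Since
$p\ge q$, this gives $\|f\|_{p,q,\sigma}\le\|f\|_{W^{\sigma,q}}$, as in
\cite[Proposition 2.15]{tyy23}. The cubes $P_k:=[-2^k,2^k]^n$,
$k\to\infty$, give the opposite inequality.

Next, let $K$ be the supremum in the statement. Clearly
$K\le\|f\|_{JN^{\rm con}_{p,p}}\le2\|f-c\|_{L^p(\rn)}$ for all $c$. If
$K<\infty$, then $|f_{P_{k+1}}-f_{P_k}|\le|P_k|^{-1/p}K$. Hence $f_{P_k}$
tends to some $c$, and $\|f-c\|_{L^p(\rn)}\le K$ by Fatou's lemma.
\end{proof}

When $p$ and $\cf$ are fixed, we abbreviate
$$[g]_q:=\Bigg\{\sum_{Q\in\cf}|Q|\left(\fint_Q|g|^q\right)^{\frac pq}
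\Bigg\}^{\frac1p}.$$
This norm increases with $q$, and H\"older's inequality gives
\begin{equation}\label{holder}
[g]_r\le[g]_q^\theta\,[g]_p^{1-\theta}
\quad\text{if}\quad\frac1r=\frac\theta q+\frac{1-\theta}p,\ \theta\in(0,1).
\end{equation}
For $j\in\zz_+$, let
$$w(j):=w_{q,\alpha}(j):=\sum_{i=0}^j2^{iq\alpha}.$$
This is comparable to $1$, $j+1$, or $2^{jq\alpha}$ according as
$\alpha<0$, $\alpha=0$, or $\alpha>0$.

\begin{lemma}\label{lem-av}
Let $(p,q,\alpha)$ be admissible, $\|f\|_{p,q,\alpha}\le1$, and
$\cf\in\Pi$.
\begin{enumerate}
\item[(i)] For $N\in\zz_+$, $[f-E_Nf]_q\ls w(N)^{-1/q}$.
\item[(ii)] If $p>1$ and $0\le M\le N$, then
$[E_Nf-E_Mf]_p\ls(N-M)^{1/p}$.
\item[(iii)] If $Q$ is a cube, $r\in[q,\infty]$, and
$a_j:=2^{j\sigma}\|f-E_jf\|_{L^q(Q)}$, then
$$\|E_{j+1}f-E_jf\|_{L^r(Q)}\ls2^{-jn(\frac1r-\frac1p)}a_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le N$ we have $f-E_Nf=(f-E_jf)-E_N(f-E_jf)$, and so
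$\fint_Q|f-E_Nf|^q\le2^q\fint_Q|f-E_jf|^q$. Multiplying by
$2^{jq\alpha}$ and summing over $j\le N$, we get
$w(N)\fint_Q|f-E_Nf|^q\le2^q[\Psi_{f,q,\alpha}(Q)]^q$. Now
Lemma \ref{lem-known} gives (i).

For (ii) we follow Fefferman and Stein \cite{fs72}. Replacing $\cf$ by
$\bigcup_{Q\in\cf}\sd_M(Q)$, we may assume that $M=0<N$. Fix $Q\in\cf$
and define on $Q$ the bounded functions
$$h:=E_Nf-f_Q,\qquad H:=\sup_{j\ge0}E_j|h|,\qquad
G:=\max_{0\le j<N}E_j|f-E_jf|.$$
Every $I\in\sd_j(Q)$ satisfies $\int_I|h-h_I|\le\int_IG$. Indeed, the
left side vanishes if $j\ge N$ and is at most $\int_I|f-f_I|$ if $j<N$.
We claim that
\begin{equation}\label{goodl}
|\{H>2^{n+1}t\}|\le\frac1t\int_{\{H>t\}}G,\qquad t>0.
\end{equation}
If $t<\fint_Q|h|$, then $\{H>t\}=Q$ and $\int_QG\ge\int_Q|h|>t|Q|$, so
\eqref{goodl} holds. Otherwise $\{H>t\}$ is the disjoint union of the
maximal dyadic subcubes $I$ with $\fint_I|h|>t$, and these satisfy
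$|h_I|\le2^nt$. At a point of $I$ where $H>2^{n+1}t$, the dyadic maximal
function of $(h-h_I)\mathbf 1_I$ exceeds $t$. Such points therefore have
measure at most $t^{-1}\int_I|h-h_I|\le t^{-1}\int_IG$, and the claim
follows.

Integrating \eqref{goodl} against $t^{p-1}\,dt$ yields
$\int_QH^p\ls\int_QGH^{p-1}$. By H\"older's inequality,
$$\int_Q|h|^p\le\int_QH^p\ls\int_QG^p\le\sum_{j=0}^{N-1}
\sum_{I\in\sd_j(Q)}|I|[\MO_{f,1}(I)]^p.$$
Sum over $Q\in\cf$. For each $j$, the cubes $I$ form a family in $\Pi$
and contribute $\ls1$ by Lemma \ref{lem-known}. This proves (ii).

Finally, $E_{j+1}f-E_jf=E_{j+1}(f-E_jf)$ is constant on the cubes of
$\sd_{j+1}(Q)$. Its $L^r(Q)$ norm is thus at most
$2^{(j+1)n(1/q-1/r)}\|f-E_jf\|_{L^q(Q)}$, which is (iii).
\end{proof}

\subsection{Two Families of Test Functions}\label{s22}

Fix a Lipschitz function $\varphi$ supported in the interior of $Q_0$
with
$$|\varphi|\le1,\qquad\int\varphi=0,\qquad c_0:=|\{|\varphi|=1\}|>0.$$
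For $I=x_I+\ell(I)Q_0$, let $\varphi_I(x):=\varphi((x-x_I)/\ell(I))$. If
$v$ is a sum of functions $\varphi_I$ over distinct $I\in\sd_j(Q_0)$,
then
\begin{equation}\label{lip}
|v(x)-v(y)|\ls\min\{1,2^j|x-y|\}.
\end{equation}
We also note that, for $q\le p$, $\cf\in\Pi$, and measurable $A$,
\begin{equation}\label{dens}
[\mathbf 1_A]_q^q\le|A|^{\frac qp}\rho(A)^{1-\frac qp},
\quad\text{where}\quad\rho(A):=\sup_{Q\in\cf}\frac{|Q\cap A|}{|Q|}.
\end{equation}

Our first family exploits the fact that a member of $\Pi$ has only one
edge length. At each scale $2^{-j}$ we put a well spread array of peaks
whose $L^p$ norm is about $1$. Small cubes hardly see its oscillation,
and large cubes see only its much smaller $L^q$ mean.

\begin{proposition}\label{prop-peaks}
Let $p\in(1,\infty)$ and $J\subset\nn$, and let $\{m_j\}_{j\in J}$ be
integers with
\begin{equation}\label{data}
1\le m_j\le j\quad\text{and}\quad\sum_{j\in J}2^{-nm_j}\le\frac12.
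\end{equation}
Set $S_{q,\alpha}:=\sum_{j\in J}w_{q,\alpha}(j)2^{-q\sigma m_j}$. There
is a function $f$, vanishing outside $Q_0$, such that
\begin{enumerate}
\item[(i)] $|\{|f|=2^{nm/p}\}|\ge\frac{c_0}2\,2^{-nm}\,
\sharp\{j\in J:\ m_j=m\}$ for every $m\in\nn$;
\item[(ii)] $\|f\|^q_{p,q,\alpha}\gtrsim S_{q,\alpha}$ whenever
$(p,q,\alpha)$ is admissible;
\item[(iii)] $\|f\|^q_{p,q,\alpha}\ls1+S_{q,\alpha}$ whenever
$(p,q,\alpha)$ is subcritical.
\end{enumerate}
The implicit constants do not depend on $J$ or $\{m_j\}$.
\end{proposition}

\begin{proof}
We select families $\mathcal A_j\subset\sd_j(Q_0)$, with unions $A_j$,
in increasing order of $j\in J$. Let $U$ be the union of the sets $A_i$
already chosen. It is a union of cubes of $\sd_j(Q_0)$, and $|U|\le1/2$
by induction and \eqref{data}. Hence at least half of the cubes of
$\sd_{j-m_j}(Q_0)$ are not contained in $U$. In each of these, select one
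cube of $\sd_j(Q_0)$ disjoint from $U$. The sets $A_j$ are then pairwise
disjoint and
$$\tfrac122^{-nm_j}\le|A_j|\le2^{-nm_j}.$$
Therefore (i) holds for
$$f:=\sum_{j\in J}2^{nm_j/p}\sum_{I\in\mathcal A_j}\varphi_I.$$

In (ii) we may assume that $f$ is integrable. Let $i\le j$ and let
$P\in\sd_i(Q_0)$ contain a cube of $\mathcal A_j$. By disjointness, every
selected cube that meets $P$ lies in $P$, so $f_P=0$. Thus $E_if=0$ on
$A_j$ for all $i\le j$, and
$$[\Psi_{f,q,\alpha}(Q_0)]^q\ge\sum_{j\in J}w(j)\int_{A_j}|f|^q
\ge\frac{c_0}2\sum_{j\in J}w(j)2^{-nm_j(1-q/p)}.$$
Since $n(1-q/p)=q\sigma$, Lemma \ref{lem-known} gives (ii).

For (iii), let $\cf\in\Pi_\ell$, where $2^{-k-1}<\ell\le2^{-k}$ and
$k\in\zz$. Extend $w$ by $w(i):=2^{iq}$ for $i<0$. Splitting into dyadic
annuli and using $\alpha<1$, we find
$$\ell^{q\alpha}\int_{|z|\le\sqrt n\ell}
\frac{\min\{1,2^j|z|\}^q}{|z|^{n+q\alpha}}\,dz
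\ls\sum_{i=0}^\infty2^{iq\alpha}\min\{1,2^{j-k-i}\}^q\ls w(j-k).$$
The $j$th term of $f$ contributes to $f(x)-f(y)$ only if $x$ or $y$ lies
in $A_j$, which happens for at most two $j$. By \eqref{lip} and symmetry,
$$[\Phi_{f,q,\alpha}(Q)]^q\ls\sum_{j\in J}2^{nm_jq/p}\,w(j-k)
\frac{|Q\cap A_j|}{|Q|},\qquad Q\in\cf.$$
Minkowski's inequality in $\ell^{p/q}$ and \eqref{dens} now give
\begin{equation}\label{sumrho}
\Bigg\{\sum_{Q\in\cf}|Q|[\Phi_{f,q,\alpha}(Q)]^p\Bigg\}^{\frac qp}
\ls\sum_{j\in J}w(j-k)\rho(A_j)^{1-\frac qp}.
\end{equation}

Up to a null set, each $Q\in\cf$ is covered by $2^n$ cubes
$P\in\sd_k(\rn)$. If $j-m_j\le k<j$, such a $P$ contains at most one cube
of $\mathcal A_j$. If $k<j-m_j$, then
$|P\cap A_j|\le2^{-nm_j}\min\{|P|,1\}$. With $k_-:=\max\{-k,0\}$, it
follows that
$$\rho(A_j)\ls
\begin{cases}
1,&j\le k,\\
2^{-n(j-k)},&j-m_j\le k<j,\\
2^{-n(m_j+k_-)},&k<j-m_j.
\end{cases}$$
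The right side of \eqref{sumrho} is therefore at most a constant times
$$\sum_{i\le0}2^{iq}+\sum_{i>0}w(i)2^{-q\sigma i}
+\sum_{j\in J}w(j+k_-)2^{-q\sigma k_-}2^{-q\sigma m_j}.$$
The second sum converges because $\sigma>\max\{\alpha,0\}$. The third is
$\ls S_{q,\alpha}$ because
$w(j+k_-)\le w(j)w(k_-)\ls w(j)2^{q\sigma k_-}$.
\end{proof}

The second family consists of bounded, rapidly oscillating functions.
The use of lacunary series in Case 2) below follows Mironescu and Sickel
\cite{ms15}.

\begin{proposition}\label{prop-osc}
Let $(p,q_1,\alpha_1)$ and $(p,q_2,\alpha_2)$ be admissible, with
$\alpha_2\ge0$. If
$JNQ^{\alpha_1}_{p,q_1}(\rn)\subset JNQ^{\alpha_2}_{p,q_2}(\rn)$, then
either $\alpha_2<\alpha_1$, or $\alpha_2=\alpha_1$ and $q_2\ge q_1$.
\end{proposition}

\begin{proof}
Suppose that $f$ vanishes outside $Q_0$ and
$|f(x)-f(y)|\le\omega(|x-y|)$, where $\omega\le1$. We first check that,
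for any admissible triple,
\begin{equation}\label{modulus}
\|f\|_{p,q,\alpha}^q\ls
\begin{cases}
1,&\alpha<0,\\
1+\int_0^1\omega(t)^qt^{-q\alpha-1}\,dt,&\alpha\ge0.
\end{cases}
\end{equation}
For $\alpha<0$ this follows from $\|f\|_{L^p(\rn)}\le1$ and
Lemmas \ref{lem-known} and \ref{lem-end}. For $\alpha\ge0$ and
$\cf\in\Pi_\ell$, we use
$$[\Phi_{f,q,\alpha}(Q)]^q\ls\frac{|Q\cap Q_0|}{|Q|}\,\ell^{q\alpha}
\int_0^{\sqrt n\ell}\omega(t)^qt^{-q\alpha-1}\,dt$$
and the bound $[\mathbf 1_{Q_0}]_q^q\le\min\{1,\ell^{-q\sigma}\}$ from
\eqref{dens}. As $0\le\alpha\le\sigma$ and $\sigma>0$, these give
\eqref{modulus}.

Now let $u_j:=\sum_{I\in\sd_j(Q_0)}\varphi_I$. On $Q_0$ we have
$E_iu_j=0$ for $i\le j$.

\emph{Case} 1) $\alpha_1\le0$. By Lemma \ref{lem-known},
$\|u_N\|_{p,q_2,\alpha_2}\gtrsim w_{q_2,\alpha_2}(N)^{1/q_2}$. By
\eqref{lip} and \eqref{modulus}, $\|u_N\|_{p,q_1,\alpha_1}$ is $\ls1$ if
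$\alpha_1<0$ and $\ls N^{1/q_1}$ if $\alpha_1=0$. Letting $N\to\infty$
forces $\alpha_1=\alpha_2=0$ and $q_2\ge q_1$.

\emph{Case} 2) $a:=\alpha_1\in(0,1)$. For $L,N\in\nn$, let
$f:=\sum_{i=1}^N2^{-Lia}u_{Li}$. By \eqref{lip},
$|u_j-E_iu_j|\ls2^{j-i}$ for $i>j$. Hence, for $1\le i\le N$,
$$\|f-E_{Li}f\|_{L^1(Q_0)}\ge2^{-Lia}\Bigg[c_0-\sum_{d\ge1}2^{-Lda}
-C\sum_{d\ge1}2^{-Ld(1-a)}\Bigg]\ge\frac{c_0}22^{-Lia},$$
provided that $L$ is fixed large enough. Thus
$\|f\|^{q_2}_{p,q_2,\alpha_2}\gtrsim\sum_{i=1}^N2^{Liq_2(\alpha_2-a)}$.
On the other hand, \eqref{lip} gives
$$|f(x)-f(y)|\ls\min\left\{1,\,|x-y|^a,\,2^{LN(1-a)}|x-y|\right\},$$
so $\|f\|^{q_1}_{p,q_1,a}\ls N$ by \eqref{modulus}. The conclusion follows
on letting $N\to\infty$.
\end{proof}

\section{Optimal John--Nirenberg Inequalities}\label{s3}

In this section we describe exactly how large a function in a $JNQ$
space can be on a cube. For $g$ defined on a cube $Q$, let
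$$\mu_g(t):=\frac{|\{x\in Q:\ |g(x)|>t\}|}{|Q|}\quad\text{and}\quad
g^*(u):=\inf\{t\ge0:\ \mu_g(t)\le u\}.$$
The \emph{Lorentz space} $L^{r,s}(Q)$ is defined by
$$\|g\|_{L^{r,s}(Q)}^s:=\int_0^\infty t^{s-1}\mu_g(t)^{\frac sr}\,dt
\sim\int_0^1\left[u^{\frac1r}g^*(u)\right]^s\frac{du}u,$$
and the \emph{grand Lebesgue space} $L^{p)}(Q)$ of Iwaniec and Sbordone
\cite{is92} by
$$\|g\|_{L^{p)}(Q)}:=\sup_{0<\varepsilon<p-1}
\left[\varepsilon\fint_Q|g|^{p-\varepsilon}\right]^{\frac1{p-\varepsilon}}.$$

\begin{theorem}\label{thm-JN}
Let $(p,q,\alpha)$ be admissible and
$$Y:=Y^\alpha_{p,q}:=
\begin{cases}
L^q,&\alpha<0,\\
L^{\frac{p+q}2,\,p+q},&\alpha=0,\\
L^{p)},&0<\alpha<\sigma,\\
L^{p,q},&\alpha=\sigma.
\end{cases}$$
There is a constant $C$ such that the following hold for every cube $Q$.
\begin{enumerate}
\item[(i)] If $f\in JNQ^\alpha_{p,q}(\rn)$, then
$\|f-f_Q\|_{Y(Q)}\le C|Q|^{-1/p}\|f\|_{p,q,\alpha}$.
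\item[(ii)] If $g\in Y(Q)$, then some $F\in JNQ^\alpha_{p,q}(\rn)$
satisfies $g^*\le(F|_Q)^*$ and
$$|F_Q|+|Q|^{-1/p}\|F\|_{p,q,\alpha}\le C\|g\|_{Y(Q)}.$$
\end{enumerate}
\end{theorem}

Thus $Y(Q)$ is the smallest rearrangement-invariant lattice containing
the restrictions to $Q$ of all functions in $JNQ^\alpha_{p,q}(\rn)$. In
view of Lemma \ref{lem-end}, the case $\alpha=\sigma$ is the known
optimal embedding of fractional Sobolev spaces (see \cite{p66,n87}), and
we include its short proof for completeness. The new content lies in the
subcritical cases.

\begin{proof}[Proof of Theorem \ref{thm-JN}(i)]
By \eqref{scale}, we may take $Q=Q_0$, $\|f\|_{p,q,\alpha}\le1$, and
$f_{Q_0}=0$. The case $\alpha<0$ is contained in Lemma \ref{lem-known}.
In the other cases $p>q\ge1$, and Lemma \ref{lem-av}(ii) gives
\begin{equation}\label{EN}
\int_{Q_0}|E_Nf|^p\ls N,\qquad N\in\zz_+.
\end{equation}

\emph{Case} 1) $\alpha=0$. Let $\nu_N(t):=\mu_{f-E_Nf}(t/2)$. By
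\eqref{EN} and Chebyshev's inequality, there is a constant $C_1$ such
that
$$\mu_f(t)\le C_1Nt^{-p}+\nu_N(t),\qquad t>0,\ N\in\zz_+.$$
Hence $\nu_N(t)\ge\mu_f(t)/2$ for every integer $N$ between $0$ and
$t^p\mu_f(t)/(2C_1)$. There are at least $t^p\mu_f(t)/(2C_1)$ such
integers, so
$$t^p\mu_f(t)^2\le4C_1\sum_{N=0}^\infty\nu_N(t).$$
Integrating against $t^{q-1}\,dt$, we obtain
$$\|f\|^{p+q}_{Y(Q_0)}=\int_0^\infty t^{p+q-1}\mu_f(t)^2\,dt
\ls\sum_{N=0}^\infty\int_{Q_0}|f-E_Nf|^q=[\Psi_{f,q,0}(Q_0)]^q\ls1.$$

\emph{Case} 2) $0<\alpha<\sigma$. Let $t\ge2$ and
$N:=\lceil\frac{p-q}{q\alpha}\log_2t\rceil$. By \eqref{EN} and
Lemma \ref{lem-av}(i),
$$\int_{Q_0}\min\{|f|,t\}^p\ls\int_{Q_0}|E_Nf|^p
+t^{p-q}\int_{Q_0}|f-E_Nf|^q\ls N+t^{p-q}2^{-Nq\alpha}\ls\log t.$$
For $a\ge2$ we have $a^{p-\varepsilon}
=\varepsilon\int_a^\infty a^pt^{-1-\varepsilon}\,dt
\le\varepsilon\int_2^\infty\min\{a,t\}^pt^{-1-\varepsilon}\,dt$.
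Consequently, uniformly in $\varepsilon\in(0,p-1)$,
$$\int_{Q_0}|f|^{p-\varepsilon}\ls1+\varepsilon\int_2^\infty
\frac{\log t}{t^{1+\varepsilon}}\,dt\ls\frac1\varepsilon.$$

\emph{Case} 3) $\alpha=\sigma$. The numbers $a_j$ of
Lemma \ref{lem-av}(iii) satisfy
$\sum_ja_j^q=[\Psi_{f,q,\sigma}(Q_0)]^q\ls1$. By that lemma with
$r=\infty$ and Chebyshev's inequality,
$$f^*(2^{-jn})\le\|E_jf\|_{L^\infty(Q_0)}+2^{jn/q}\|f-E_jf\|_{L^q(Q_0)}
\ls\sum_{i=0}^j2^{in/p}a_i.$$
Young's convolution inequality gives
$\|f\|^q_{Y(Q_0)}\ls\sum_j[2^{-jn/p}f^*(2^{-jn})]^q\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-JN}(ii)]
We may take $Q=Q_0$ and $\|g\|_{Y(Q_0)}=\delta$, where $\delta\in(0,1]$
is a constant at our disposal. It is enough to find $f$, vanishing
outside $Q_0$, with
\begin{equation}\label{goal}
\|f\|_{p,q,\alpha}\ls1\quad\text{and}\quad g^*\ls1+f^*.
\end{equation}
Indeed, then $\int_{Q_0}|f|\ls\MO_{f,1}([0,2)^n)\ls1$ and
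$\|\,|f|\,\|_{p,q,\alpha}\le\|f\|_{p,q,\alpha}$, so a fixed multiple of
$1+|f|$ serves as $F$. If $q=p$, take $f:=g\mathbf 1_{Q_0}$ and use
Lemma \ref{lem-end}.

Suppose that the triple is critical. Let $I_j:=[2^{-j},2^{1-j})^n$,
$s_j:=g^*(c_02^{-(j+1)n})$, and $f:=\sum_{j\ge1}s_j\varphi_{I_j}$. The
cubes $I_j$ are disjoint, so Lemma \ref{lem-end} and \eqref{scale} give
$$\|f\|^q_{p,q,\sigma}\le2^{q-1}\sum_js_j^q\|\varphi_{I_j}\|^q_{W^{\sigma,q}}
\sim\sum_js_j^q2^{-jnq/p}\ls\|g\|^q_{L^{p,q}(Q_0)}.$$
If $c_02^{-(j+1)n}\le u<c_02^{-jn}$, then $f^*(u)\ge s_j\ge g^*(u)$. If
$u\ge c_02^{-n}$, then $g^*(u)\ls1$. Thus \eqref{goal} holds.

From now on the triple is subcritical. For $m\in\nn$, put
$$\lambda_m:=2^{nm/p},\qquad b_m:=\lambda_m^p\mu_g(\lambda_m),\qquad
N_m:=\lfloor2b_m/c_0\rfloor+1.$$
Since $\|g\|_{L^1(Q_0)}\ls1$, we have
$\mu_g(\lambda_m)\ls\lambda_m^{-1}$. So there is an $M\in\nn$,
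independent of $g$ and $\delta$, with
$\sum_{m\ge M}N_m2^{-nm}\le1/2$. For $m\ge M-1$, let
$T_m:=M-1+\sum_{i=M}^mN_i$. Then
\begin{equation}\label{Tm}
m\le T_m\le m+\frac2{c_0}\sum_{i=1}^mb_i.
\end{equation}
Take $J:=\{j\in\nn:\ j\ge M\}$, and $m_j:=m$ for $T_{m-1}<j\le T_m$.
These data satisfy \eqref{data}. Let $f$ be the function given by
Proposition \ref{prop-peaks}.

For $m\ge M$ and $\lambda_m\le t<\lambda_{m+1}$, part (i) of that
proposition gives
$$\mu_g(t)\le\mu_g(\lambda_m)\le\frac{c_0}22^{-nm}N_m
\le|\{|f|=\lambda_m\}|\le\mu_{2^{n/p}f}(t).$$
Hence $g^*\le\max\{\lambda_M,2^{n/p}f^*\}$. Note that
$2^{-q\sigma m}=\lambda_m^{q-p}$. By part (iii), it remains to bound
$$S:=\sum_{m\ge M}N_mw(T_m)\lambda_m^{q-p}\ge S_{q,\alpha}.$$

\emph{Case} 1) $\alpha<0$. Here $w\ls1$, so
$S\ls1+\sum_m\lambda_m^q\mu_g(\lambda_m)\ls1+\|g\|_{L^q(Q_0)}^q\ls1$.

\emph{Case} 2) $\alpha=0$. Here $N_mw(T_m)\le2T_m^2$. By \eqref{Tm} and
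Young's convolution inequality,
$$S\ls1+\sum_{m\ge1}\Bigg[\sum_{i=1}^m
\lambda_{m-i}^{\frac{q-p}2}\,\lambda_i^{\frac{q-p}2}b_i\Bigg]^2
\ls1+\sum_{m\ge1}\lambda_m^{q-p}b_m^2
=1+\sum_{m\ge1}\lambda_m^{p+q}\mu_g(\lambda_m)^2,$$
where $\lambda_0:=1$. The last sum is $\ls\|g\|^{p+q}_{Y(Q_0)}\le1$.

\emph{Case} 3) $0<\alpha<\sigma$. Given $m$, let
$\varepsilon:=(p-1)/(2m)$. Then $\lambda_m^\varepsilon\le2^n$ and
$p-\varepsilon>1$, so
$$\sum_{i=1}^mb_i\le\lambda_m^\varepsilon\sum_{i=1}^m
\lambda_i^{p-\varepsilon}\mu_g(\lambda_i)
\ls\int_{Q_0}|g|^{p-\varepsilon}
\le\frac{\delta^{p-\varepsilon}}\varepsilon\ls\delta m.$$
Thus $T_m\le(1+C_2\delta)m$, with $C_2$ independent of $g$, $m$, and
$\delta$. Choose $\delta$ so that $(1+C_2\delta)\alpha<\sigma$. Then
$S\ls\sum_mm2^{qm[(1+C_2\delta)\alpha-\sigma]}\ls1$.
\end{proof}

\begin{corollary}
For every admissible triple, \eqref{tails} holds for all sufficiently
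large $t$.
\end{corollary}

\begin{proof}
For $A\subset Q_0$ with $|A|=u$, write
$\phi(u):=\|\mathbf 1_A\|_{Y(Q_0)}$. For $u\le1/2$, the definitions show
that, in the four cases, $\phi(u)$ is comparable to
$$u^{1/q},\qquad u^{2/(p+q)},\qquad[u/\log(1/u)]^{1/p},\qquad u^{1/p}.$$
(In the third case the supremum is reached, up to constants, at
$\varepsilon\sim1/\log(1/u)$.) Let $C$ be as in Theorem \ref{thm-JN}. If
$u$ is the measure of a level set in \eqref{tails}, then part (i) gives
$t\phi(u)\le C$, which is the upper bound.

Conversely, let $t>1$ and $2Ct\phi(u)\le1$. Apply part (ii) to
$g:=2Ct\mathbf 1_A$ with $|A|=u$. Then $f:=F/C$ satisfies
$\|f\|_{p,q,\alpha}\le1$ and $|f_{Q_0}|\le1$, and $|f|\ge2t$ on a subset
of $Q_0$ of measure at least $u$. This gives the lower bound.
\end{proof}

\begin{remark}
For $\alpha<0$, Theorem \ref{thm-JN}(ii) says that the distribution of
every $L^q(Q)$ function is dominated by that of an element of
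$JN^{\rm con}_{p,q}(\rn)$, however large the finite index $p$ is. The
congruent John--Nirenberg condition therefore has no self-improvement in
any rearrangement-invariant sense.
\end{remark}

\section{Relations between Function Spaces}\label{s4}

We compare $JNQ$ spaces with one another in Subsection \ref{s41}, and
with Sobolev spaces in Subsection \ref{s42}.

\subsection{Relations between $JNQ$ Spaces}\label{s41}

\begin{theorem}\label{thm-clas}
For $i\in\{1,2\}$, let $(p_i,q_i,\alpha_i)$ be admissible and
$\sigma_i:=n(\frac1{q_i}-\frac1{p_i})$. Then
$$JNQ^{\alpha_1}_{p_1,q_1}(\rn)\subset JNQ^{\alpha_2}_{p_2,q_2}(\rn)$$
if and only if $p_1=p_2=:p$ and one of the following holds:
\begin{enumerate}
\item[(i)] $q_2=q_1$ and $\alpha_2=\alpha_1$;
\item[(ii)] $q_2\le q_1$ and $\alpha_2<\max\{\alpha_1,0\}$;
\item[(iii)] $q_1<q_2<\frac{p+q_1}2$ and $\alpha_2<0=\alpha_1$;
\item[(iv)] $q_1<q_2<p$, $0<\alpha_1<\sigma_1$, and
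$\frac{\alpha_2}{\sigma_2}<\frac{\alpha_1}{\sigma_1}$;
\item[(v)] $q_1<q_2$ and $\alpha_1=\sigma_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
When $p_1=p_2=p$ and $q_1<q_2$, we write
$\theta:=\sigma_2/\sigma_1\in[0,1)$. Then
\begin{equation}\label{theta}
\frac\theta{q_1}=\frac{p-q_2}{q_2(p-q_1)},\qquad
\frac{1-\theta}p=\frac{q_2-q_1}{q_2(p-q_1)},\qquad
\frac\theta{q_1}+\frac{1-\theta}p=\frac1{q_2}.
\end{equation}

We begin with the sufficiency, which is trivial for (i). Let
$\|f\|_{p,q_1,\alpha_1}\le1$. Lemma \ref{lem-known}, the inclusion
$\ell^1\subset\ell^{q_2}$, and Minkowski's inequality give
\begin{equation}\label{suff}
\|f\|_{p,q_2,\alpha_2}\ls\sup_{\cf\in\Pi}\sum_{j=0}^\infty
2^{j\alpha_2}[f-E_jf]_{q_2}.
\end{equation}
The estimates below are uniform in $\cf$, and telescoping is justified
because $E_jf\to f$ almost everywhere.

Under (ii), Lemma \ref{lem-av}(i) gives
$[f-E_jf]_{q_2}\le[f-E_jf]_{q_1}\ls2^{-j\max\{\alpha_1,0\}}$, and
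\eqref{suff} applies.

Under (iii), let $D_0:=E_1f-E_0f$ and $D_i:=E_{2^i}f-E_{2^{i-1}}f$ for
$i\in\nn$. By Lemma \ref{lem-av}, $[D_i]_{q_1}\ls2^{-i/q_1}$ and
$[D_i]_p\ls2^{i/p}$. By \eqref{holder} and \eqref{theta},
$$[f-E_0f]_{q_2}\le\sum_{i=0}^\infty[D_i]_{q_2}
\ls\sum_{i=0}^\infty2^{i\frac{2q_2-p-q_1}{q_2(p-q_1)}}\ls1.$$
Hence $f\in JN^{\rm con}_{p,q_2}(\rn)=JNQ^{\alpha_2}_{p,q_2}(\rn)$.

Under (iv), Lemma \ref{lem-av} gives
$[E_{j+1}f-E_jf]_{q_1}\ls2^{-j\alpha_1}$ and $[E_{j+1}f-E_jf]_p\ls1$. By
\eqref{holder} and telescoping,
$[f-E_jf]_{q_2}\ls2^{-j\theta\alpha_1}$. Since $\alpha_2<\theta\alpha_1$,
\eqref{suff} applies again.

Under (v), suppose first that $q_2=p$. Then the inclusion follows from
Theorem \ref{thm-JN}(i), $L^{p,q_1}\subset L^p$, and
Lemma \ref{lem-end}. If $q_2<p$, fix a cube $Q$ and let $a_j$ be as in
Lemma \ref{lem-av}(iii) for the first triple. Then
$$2^{j\sigma_2}\|f-E_jf\|_{L^{q_2}(Q)}\ls\sum_{i\ge j}2^{-(i-j)\sigma_2}a_i.$$
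Since $\alpha_2\le\sigma_2$ and $\sigma_2>0$, Young's inequality gives
$$\Psi_{f,q_2,\alpha_2}(Q)\ls\|\{a_j\}\|_{\ell^{q_2}}
\le\|\{a_j\}\|_{\ell^{q_1}}=\Psi_{f,q_1,\alpha_1}(Q),$$
and Lemma \ref{lem-known} gives the inclusion.

We turn to the necessity. By \eqref{modulus}, $\varphi$ is a
non-constant element of both spaces. Testing the inclusion on its dilates
and using \eqref{scale}, we get $p_1=p_2=:p$. If $q_2\le q_1$, then (ii)
holds when $\alpha_2<0$, and Proposition \ref{prop-osc} gives (i) or (ii)
when $\alpha_2\ge0$. So let $q_1<q_2$ and assume that (v) fails. The
first triple is then subcritical. The two parts of Theorem \ref{thm-JN}
imply
\begin{equation}\label{YY}
Y^{\alpha_1}_{p,q_1}(Q_0)\subset Y^{\alpha_2}_{p,q_2}(Q_0)
\subset L^{q_2}(Q_0).
\end{equation}
This excludes $\alpha_1<0$, and two cases remain.

\emph{Case} 1) $\alpha_1=0$. Let $r:=(p+q_1)/2$. The function
$x\mapsto[x_1\log(e/x_1)]^{-1/r}$ belongs to
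$L^{r,2r}(Q_0)=Y^0_{p,q_1}(Q_0)$ but not to $L^r(Q_0)$. Hence \eqref{YY}
forces $q_2<r$. If $\alpha_2\ge0$, then $\alpha_2=0$ by
Proposition \ref{prop-osc}. But $Y^0_{p,q_2}(Q_0)\subset L^r(Q_0)$ because
$(p+q_2)/2>r$, and this contradicts \eqref{YY}. Thus (iii) holds.

\emph{Case} 2) $0<\alpha_1<\sigma_1$. Suppose that (iv) fails. Then
either $q_2=p$ and $\theta=0$, or $\alpha_2\ge\theta\alpha_1$. In both
situations $w_{q_2,\alpha_2}(j)\ge2^{jq_2\theta\alpha_1}$. Let
$$J:=\{N+1,\ldots,2N\}\quad\text{and}\quad
m_j:=\left\lceil\frac{j\alpha_1+q_1^{-1}\log_2N}{\sigma_1}\right\rceil.$$
Since $0<\alpha_1/\sigma_1<1$, condition \eqref{data} holds for all large
$N$. Moreover, $2^{j\alpha_1-\sigma_1m_j}\sim N^{-1/q_1}$. Therefore
$S_{q_1,\alpha_1}\sim1$, whereas, by \eqref{theta},
$$S_{q_2,\alpha_2}\ge\sum_{j\in J}2^{q_2\theta(j\alpha_1-\sigma_1m_j)}
\sim N^{1-\theta q_2/q_1}=N^{\frac{q_2-q_1}{p-q_1}}\to\infty.$$
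By Proposition \ref{prop-peaks}, the inclusion is not continuous, a
contradiction. Thus (iv) holds.
\end{proof}

\begin{corollary}\label{cor-distinct}
Two admissible triples define the same space if and only if $p_1=p_2$,
$q_1=q_2$, and either $\alpha_1=\alpha_2$ or $\alpha_1,\alpha_2<0$.
\end{corollary}

\begin{proof}
The conditions are sufficient by Lemma \ref{lem-known}. Conversely, let
the spaces coincide, so that $p_1=p_2$. If $q_1<q_2$, then each of
(iii)--(v) in Theorem \ref{thm-clas} implies
$\alpha_1\ge\max\{\alpha_2,0\}$, while the reverse inclusion requires
$\alpha_1<\max\{\alpha_2,0\}$. By symmetry, $q_1=q_2$. If
$\alpha_1\ne\alpha_2$, then (ii) holds in both directions, and so both
numbers are negative.
\end{proof}

\subsection{Relations with (Fractional) Sobolev Spaces}\label{s42}

The sharp form of the two inclusions in \eqref{old} is as follows.

\begin{theorem}\label{thm-Sob}
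Let $(p,q,\alpha)$ be admissible, $s\in(0,1)$, and
$r,\gamma\in[1,\infty)$.
\begin{enumerate}
\item[(i)] $W^{s,r}(\rn)\subset JNQ^\alpha_{p,q}(\rn)$ if and only if
$\frac1r=\frac1p+\frac sn$ and either $\alpha<s$ or $(\alpha,q)=(s,r)$.
In the first case the inclusion is proper. In the second the two spaces
coincide, with equal norms.
\item[(ii)] $\dot W^{1,\gamma}(\rn)\subset JNQ^\alpha_{p,q}(\rn)$ if and
only if $\frac1\gamma=\frac1p+\frac1n$, and the inclusion is then proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Dilating $\varphi$ shows that the two identities between the exponents
are necessary. If $\frac1r=\frac1p+\frac sn$, then $(p,r,s)$ is critical
and $W^{s,r}(\rn)=JNQ^s_{p,r}(\rn)$ with equal norms, by
Lemma \ref{lem-end}. Note that $q>r$ implies $\alpha\le\sigma<s$. So (i)
follows from Theorem \ref{thm-clas} and Corollary \ref{cor-distinct}.

Let $\frac1\gamma=\frac1p+\frac1n$, so that $n\ge2$ and $\gamma<n$. Choose
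$s\in(\max\{\alpha,0\},1)$ and define $r>\gamma$ by
$\frac1r=\frac1p+\frac sn$. We use the classical Sobolev embedding (see
\cite[Theorem B]{bm19}): if $n\ge2$, $1\le\gamma<r<\infty$, $0<s<1$, and
$s-\frac nr=1-\frac n\gamma$, then
$$\|f\|_{W^{s,r}}\ls\|f\|_{L^\gamma(\rn)}+\|\nabla f\|_{L^\gamma(\rn)},
\qquad f\in C^\infty_{\rm c}(\rn).$$
Dilation removes the first term on the right. Since
$C^\infty_{\rm c}(\rn)$ is dense in $\dot W^{1,\gamma}(\rn)$ modulo
constants for $\gamma<n$, part (i) yields
$\dot W^{1,\gamma}(\rn)\subset W^{s,r}(\rn)\subsetneq JNQ^\alpha_{p,q}(\rn)$.
\end{proof}

\begin{remark}
Theorem \ref{thm-Sob} answers the question in
\cite[Remark 2.18]{tyy23}: the inclusions in \eqref{old} are proper,
except that equality holds for $\alpha=\sigma\in(0,1)$. It also shows
that, for admissible triples, the hypothesis $\gamma\ge q$ can be dropped
from \cite[Proposition 2.16]{tyy23}.
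\end{remark}

\section{Dyadic Counterparts}\label{s5}

This section compares the $JNQ$ space with its dyadic version. By
\cite[Proposition 3.4]{tyy23}, the \emph{dyadic $JNQ$ space}
$JNQ^{\alpha,{\rm dyadic}}_{p,q}(\rn)$ consists of the functions $f$ with
$$\|f\|_{\rm d}:=\sup_{k\in\zz}\Bigg\{\sum_{Q\in\sd_k(\rn)}
|Q|[\Psi_{f,q,\alpha}(Q)]^p\Bigg\}^{\frac1p}<\infty.$$
For $1\le q\le p<\infty$ and $\alpha<1/q$, \cite[Theorem 3.8]{tyy23}
states that
\begin{equation}\label{olddy}
JNQ^\alpha_{p,q}(\rn)=JNQ^{\alpha,{\rm dyadic}}_{p,q}(\rn)
\cap JN^{\rm con}_{p,q}(\rn).
\end{equation}
Let $\mathcal O$ be the $2^n$-dimensional space of functions that are
constant on each octant. The seminorm $\|\cdot\|_{\rm d}$ vanishes on
$\mathcal O$.

\begin{theorem}\label{thm-dy}
Let $(p,q,\alpha)$ be admissible. Then
\begin{equation}\label{newdy}
JNQ^{\alpha,{\rm dyadic}}_{p,q}(\rn)=JNQ^\alpha_{p,q}(\rn)+\mathcal O
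\end{equation}
if and only if $\alpha<1/q$. If $\alpha\ge1/q$, then \eqref{olddy} fails
as well.
\end{theorem}

\begin{proof}
Let $\alpha<1/q$. The inclusion $\supset$ follows from
Lemma \ref{lem-known}. For the converse, let $\|f\|_{\rm d}\le1$. Denote
by $\mathbb E_j$ the averaging operator over $\sd_j(\rn)$, and put
$d_j:=\mathbb E_jf-\mathbb E_{j-1}f$. This function is constant on the
cubes of $\sd_j(\rn)$, and $|d_j|\le2^n\MO_{f,1}(I)$ on each
$I\in\sd_{j-1}(\rn)$. Therefore
$$\|d_j\|_{L^p(\rn)}\ls1\quad\text{and}\quad
\|d_j\|_{L^\infty(\rn)}\ls2^{jn/p}.$$
So $\mathbb E_jf$ converges uniformly to some $g$ as $j\to-\infty$. Any
two points of an open octant lie in a common dyadic cube, whence
$g\in\mathcal O$. By \eqref{olddy}, it suffices to prove that
$f-g\in JN^{\rm con}_{p,q}(\rn)$.

Let $\cf\in\Pi_\ell$ with $2^{-k-1}<\ell\le2^{-k}$, and recall that $E_0$
averages over the cubes of $\cf$. Since
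$f-g=(f-\mathbb E_kf)+\sum_{j\le k}d_j$,
$$[(f-g)-E_0(f-g)]_q\le2[f-\mathbb E_kf]_q+\sum_{j\le k}[d_j-E_0d_j]_p.$$
Each cube of $\cf$ meets boundedly many cubes of $\sd_k(\rn)$, and
conversely. Hence
$$[f-\mathbb E_kf]_q^p\ls\sum_{I\in\sd_k(\rn)}|I|[\MO_{f,q}(I)]^p\le1.$$
For the other terms we use the boundary layer estimate familiar from Haar
expansions. Let $U_j$ be the set of points whose $\ell^\infty$ distance
to the boundary of some cube of $\sd_j(\rn)$ is at most $2^{-k}$. If
$Q\in\cf$ is not contained in $U_j$, then $d_j$ is constant on $Q$.
Moreover, $|U_j\cap I|\le2n2^{j-k}|I|$ for $I\in\sd_j(\rn)$. Thus
$$[d_j-E_0d_j]_p^p\le2^p\int_{U_j}|d_j|^p
\ls2^{j-k}\|d_j\|^p_{L^p(\rn)}\ls2^{j-k}.$$
Summing the $p$th roots over $j\le k$ gives
$\|f-g\|_{JN^{\rm con}_{p,q}}\ls1$, which proves \eqref{newdy}.

Now let $\alpha\ge1/q$, so that $0<\alpha\le\sigma$, and consider the Haar
function $h(x):=\mathbf 1_{Q_0}(x)\operatorname{sgn}(x_1-\frac12)$. Among
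dyadic cubes, $\Psi_{h,q,\alpha}(Q)$ is non-zero only for $Q=[0,2^i)^n$
with $i\in\zz_+$, and then
$$|Q|^{1/p}\Psi_{h,q,\alpha}(Q)=w(i)^{1/q}2^{-i\sigma}\ls1.$$
So $h$ lies in the dyadic space. It also lies in
$L^p(\rn)\subset JN^{\rm con}_{p,q}(\rn)$. However, for every
$g\in\mathcal O$, the jump across $\{x_1=\frac12\}$ gives
$$[\Phi_{h-g,q,\alpha}(Q_0)]^q\gtrsim\int_0^{1/4}t^{-q\alpha}\,dt=\infty.$$
Hence both \eqref{olddy} and \eqref{newdy} fail.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The finiteness of $p$ is essential in \eqref{newdy}. The
function $\mathbf 1_{(0,\infty)}(x)\log|x|$ belongs to dyadic
$\mathrm{BMO}(\rr)$, but not to $\mathrm{BMO}(\rr)+\mathcal O$.
\item[(ii)] The bound $\|h\|_{\rm d}\ls1$ used only $0<\alpha\le\sigma$.
Thus $JNQ^{\sigma,{\rm dyadic}}_{p,q}(\rn)\ne\mathcal O$ also for
$\sigma\ge1$, which answers the question in \cite[Remark 3.7]{tyy23}.
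\end{enumerate}
\end{remark}

\end{document}
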